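\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Chiral vacuum and meson mass formula\\ for flavor quarks in AdS$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-supersymmetric D7 embeddings that describe flavor quarks in AdS$_4$ have been known numerically. Here they are treated analytically. For every quark mass $m_q$ and every gauge condensate $q\ge0$ there is exactly one nodeless embedding. It has no tachyonic scalar meson, and its chiral condensate is nonzero at $m_q=0$. For $q=m_q=0$, symmetry breaking gives the lowest action among all AdS$_4\times SO(4)$ invariant embeddings, including those that connect the two boundaries. The mass scale of the excited mesons, previously fitted by hand, is derived. At $q=0$ it differs for radial and angular excitations, and both values lie between $4m_q^2/R^4+|\lambda|$ and $4m_q^2/R^4+7|\lambda|$, where $\lambda$ is the cosmological constant. We also derive the Gell-Mann--Oakes--Renner relation and a closed formula for the first curvature correction to every heavy scalar meson level.
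\end{abstract}

\section{Introduction}

Probe D7 branes add quarks to the gauge/gravity correspondence \cite{KK}. In Minkowski space the meson spectrum of this system is known exactly \cite{KMMW}, and deformed backgrounds break its chiral symmetry \cite{BEEGK}. Mesons have also been studied in dS$_4$ \cite{H} and on $\mathbb R\times S^3$ \cite{EF}.

Ghoroku, Ishihara and Nakamura \cite{GIN} considered the theory in AdS$_4$. Their numerical solutions indicate that the geometry alone breaks the chiral symmetry. They found that the meson masses follow the AdS$_4$ formula \cite{AIS}
\beq
 m^2=K\,I(I-3), \label{ais}
\eeq
with $K=|\lambda|$ for the lowest states of light quarks. For excited states they adjusted $K$ by hand, and they left the derivation of a mass formula open.

Clark, Crossette, Newman and Rommal \cite{CCNR} later surveyed the embeddings numerically. They found branes that end on one side of the bulk and branes that connect its two boundaries, and the relation between these families remained unclear. Karch, Robinson and Uhlemann \cite{KRU} obtained supersymmetric embeddings in closed form. Those require a worldvolume flux and solve a different equation. On the field theory side, chiral symmetry breaking in AdS is under active study \cite{CDJK,QCD}, and a Gell-Mann--Oakes--Renner (GMOR) relation has been derived for the 't~Hooft model in AdS$_2$ \cite{Bet}.

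Here we work with the model of \cite{GIN}, without flux and without numerical input. We prove that its vacuum exists, is unique and is stable against scalar fluctuations, for all $m_q$ and $q$. We then replace the fitted $K$ by the formulas (\ref{radial}), (\ref{angular}) and (\ref{heavy}) and the bounds (\ref{window}). To our knowledge these results are new.

Section 2 fixes the background. Section 3 classifies the nodeless embeddings and compares actions. Section 4 treats the mesons, and the last section is a summary.

\section{Background geometry}

The background of \cite{GIN} has AdS$_4$ slices with $\lambda=-4r_0^2/R^4$ and a dilaton sourced by the gauge condensate $q\ge0$. We write its radial coordinate $r$ and the D7 coordinates $\rho,w$ as
$$ r=r_0e^{\mu},\qquad \rho=r\sin\psi,\qquad w=r\cos\psi ,$$
and abbreviate
$$ C=\cosh\mu,\quad t=\tanh\mu,\quad S=\sin\psi,\quad x=\cos\psi .$$
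With $d\hat s_4^2$ the unit AdS$_4$ metric, the solution reads
\begin{gather}
 ds^2=R^2H^{1/2}\left(d\mu^2+C^2d\hat s_4^2+d\psi^2+S^2d\Omega_3^2+x^2d\varphi^2\right),\\
 H=e^\Phi=1+\frac q{12}(1-t)^2(2+t).
\end{gather}
The chiral symmetry shifts $\varphi$. Both $\mu\to+\infty$ and $\mu\to-\infty$ are boundaries, each a copy of AdS$_4$ \cite{AMR,CCNR}. We set $r_0=1$ in the derivations and restore it in the results.

The dilaton enters through
$$ p=-\frac{\partial_\mu H}{H}=\frac{q}{4HC^4},\qquad \partial_\mu p=p(p-4t).$$
Letting $q\to\infty$ gives $0\le p\le p_\infty=3(1+t)^2/(2+t)\le4$. Since $p(p-4t)$ is convex in $p$,
$$ \partial_\mu p\le p_\infty(p_\infty-4t)=\frac3{C^2}\Big(1-\frac1{(2+t)^2}\Big)\le\frac8{3C^2}.$$
Define $F(\mu,\eta)=4t-p\,(1-\eta)$ for $0\le\eta\le1$. Then
\beq
 U\equiv C^2\partial_\mu F\ge\frac43\quad\hbox{for all }q,\qquad U=4\quad\hbox{for }q=0. \label{U}
\eeq
Also $U\le4+2q$. The inequality (\ref{U}) is responsible for both uniqueness and stability.

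\section{D7 brane embedding and chiral symmetry}

The brane wraps AdS$_4\times S^3$ and traces a curve $\Gamma$ in the $(\mu,\psi)$ plane, with $d\sigma^2=d\mu^2+d\psi^2$. The action of \cite{GIN} is proportional to
\beq
 \int d\rho\,\rho^3\Big(A^4e^\Phi\sqrt{1+(\partial_\rho w)^2}-\frac{qr_0^4}{r^4}\Big),\qquad A=1+\frac{r_0^2}{r^2}. \label{cart}
\eeq
Up to a constant factor and a total derivative, this equals
\beq
 E[\Gamma]=\int_\Gamma\Big(W\,d\sigma-\frac q{16}S^4d\mu\Big),\qquad W=HC^4S^3 . \label{E}
\eeq
The quark mass is $m_q=\lim w$ at $r\to\infty$. For $m_q=0$ the condensate is measured by $c=\lim\rho^2w$. We call an embedding \emph{nodeless} if it closes off smoothly at $\psi=0$ and reaches $r=\infty$ with $w>0$ throughout.

\subsection{Existence and uniqueness}

Write $\mu=g(\psi)$ and $g'=\tan\beta$, where a prime denotes $d/d\psi$. Put
$$ k=\frac{\tan\beta}{\tan\psi},\qquad \eta=\frac x{\cos\beta}=\sqrt{x^2+k^2S^2}.$$
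The equation of motion of (\ref{E}) is
\beq
 \beta'=F(g,\eta)-3k. \label{eom}
\eeq
For each tip position $g(0)=\mu_0$, iterating the integral equation for $S^3\sin\beta$ gives one regular solution near $\psi=0$. It depends continuously on $\mu_0$, $g$ is even in $\psi$, and $\beta=\psi\tanh\mu_0+O(\psi^3)$.

At $\beta=\psi$ we would have $\beta'=4t-3<1$, and at $\beta=-\psi$ we would have $\beta'=4t+3>-1$. Hence $|\beta|<\psi$. The solution therefore exists for all $\psi<\pi/2$, with $|k|<1$ and $\eta\le1$, and $w$ decreases along it.

\paragraph{Comparison.} Take two solutions with $g_1(0)<g_2(0)$. Initially $\beta_1<\beta_2$. At a first point where $\beta_1=\beta_2$ we would have $g_1<g_2$, so (\ref{U}) would give $\beta_1'<\beta_2'$, which is impossible. Thus
\beq
 \beta_1<\beta_2,\qquad g_2-g_1\ \hbox{is increasing}. \label{comp}
\eeq
The same argument works if the first curve has $\beta_1\simeq\psi\tanh g_1(0)$ at its tip and obeys (\ref{eom}) with $\le$ in place of $=$.

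\paragraph{Behavior at $\psi\to\pi/2$.} In the variable $\tau=-\ln x$ we have $dg/d\tau=k$ and
\beq
 \frac{dk}{d\tau}=\frac{\eta^2(F-3k)-k}{S^2}=k(3k-1)(1-k)+k^2(F-4)+O(e^{-2\tau}). \label{keq}
\eeq
Here $F-4\le0$ and $F-4=O(e^{-2g})$, and the last term is uniform in $\mu_0$ for $\tau\ge1$. Fix $\tau_1$ beyond which the last term is smaller than $1/32$ in modulus. There are three possibilities.

(a) Suppose $k<1/4$ at some $\tau\ge\tau_1$. The cubic equals $-3/64$ at $k=1/4$, so $k$ stays below $1/4$. While $k>0$ we have $dk/d\tau\le-3k/16+O(e^{-2\tau})$. The positive part of $k$ is then integrable, and $g$ is bounded above. This brane does not reach $r=\infty$ with $w>0$.

Otherwise $k\ge1/4$ for all $\tau\ge\tau_1$. The corrections to the cubic are then $O(e^{-\tau/2})$, so $k$ converges to $1/3$ or to $1$.

(b) The point $k=1/3$ is repulsive, with slope $2/3$. A solution that converges to it has $k-1/3=O(e^{-\tau/2})$. Then $g-\tau/3$ has a finite limit, which means $m_q=0$ and $0<c<\infty$.

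(c) The point $k=1$ is attractive, with slope $-2$. Here $1-k=O(e^{-\tau/2})$, so $w=e^{g-\tau}$ tends to some $m_q>0$.

Case (a) is an open condition on $\mu_0$. So is case (c), because it occurs as soon as $k>1/2$ at a point where $\tau$ and $g$ are large. The convergence in (c) is locally uniform, so $m_q$ is continuous there.

For $\mu_0\to\pm\infty$ we have $F\to\pm4$, and the solution tends to $\beta=\pm\psi$ on compact intervals. Thus both (a) and (c) occur. Two disjoint nonempty open sets cannot cover the real line, so (b) occurs at some $\mu_0=\mu_*$.

This value is unique. Two solutions of type (b) would have $k_2-k_1>0$ by (\ref{comp}). The right side of (\ref{keq}) increases with $g$, and its $k$ derivative tends to $2/3$. So $k_2-k_1$ would grow exponentially, although it must tend to zero.

By (\ref{comp}), every $\mu_0<\mu_*$ is of type (a) and every $\mu_0>\mu_*$ is of type (c), where $m_qe^{-\mu_0}$ is increasing. Finally, $m_q=\inf_\psi w$ is upper semicontinuous in $\mu_0$, so it tends to zero as $\mu_0\downarrow\mu_*$. We have shown:

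\medskip
\emph{For every $q\ge0$ and $m_q\ge0$ there is exactly one nodeless embedding, up to a chiral rotation. Its tip position increases continuously with $m_q$. The massless embedding $\Gamma_*$ has $c>0$.}

\subsection{Action of the broken vacuum}

The solution $w=0$ was discarded in \cite{GIN} because its energy diverges at $r=0$. That divergence is the volume divergence of the second boundary, so it does not decide the question. We compare configurations that reach the same boundaries, at a common cutoff $|\mu|=\Lambda\to\infty$.

We admit all piecewise $C^1$ curves that are massless, meaning that $x$ and $\partial_\mu x$ are $O(e^{-3|\mu|})$ at each boundary they reach. A variation of $\varphi$ along the curve only adds to $E$, and $\psi\to\pi-\psi$ is a symmetry. So we may take $\varphi=0$ and $\psi\le\pi/2$. The integrand of (\ref{E}) is nonnegative because $p\le4$, so loops may be removed.

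\paragraph{Branes that end.} We use a sub-calibration, a device from minimal surface theory \cite{DP}. Given a solution $g(\psi)$, $\beta(\psi)$, $\eta(\psi)$, define on the whole strip
$$ \omega=W(\mu,\psi)\,\big(\sin\beta\,d\mu+\cos\beta\,d\psi\big)-\frac q{16}S^4d\mu .$$
Any curve has $E[\Gamma]\ge\int_\Gamma\omega$, with equality on the solution itself. From (\ref{eom}),
\beq
 d\omega=W\cos\beta\,\big[F(\mu,\eta)-F(g(\psi),\eta)\big]\,d\mu\wedge d\psi . \label{domega}
\eeq
By (\ref{U}), the bracket has the sign of $\mu-g(\psi)$.

Build $\omega$ from $\Gamma_*$, and let $\Gamma$ run from $\psi=0$ to $\mu=+\infty$. Apply Stokes' theorem to the regions between the two curves. The line $\psi=0$ contributes nothing. The segment at $\mu=\Lambda$ contributes $O(e^{-2\Lambda})$, since its length and $\cos\beta$ are both $O(e^{-3\Lambda})$. The regions on the two sides of $\Gamma_*$ have opposite orientations and opposite signs of $d\omega$, so all of them contribute positively. Hence, for every $q$,
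\beq
 E[\Gamma]\ge E[\Gamma_*]. \label{min1}
\eeq

\paragraph{Connected branes.} Now let $q=0$, so that $\mu\to-\mu$ is a symmetry. For a curve that reaches both boundaries, let $\Delta E$ be its action minus that of $w=0$. Let $\Delta E_*$ be the value for $\Gamma_*$ together with its mirror image.

Introduce $Y=1-S^{10/3}$. Deform a connected curve by $Y\to\kappa Y$, with $0\le\kappa\le\kappa_{\max}=1/\max Y$. In terms of $v=1-\kappa Y$, the action element is $C^4\ell(v)$, where
$$ \ell=v^{9/10}\sqrt{d\mu^2+Z(v)\Big(\frac{3\,dY}{10\,Y}\Big)^2},\qquad Z=\frac{v^{-7/5}(1-v)^2}{1-v^{3/5}} .$$
We claim that $\ell$ is strictly concave in $v$.

Let $\zeta\in[0,1]$ be the ratio of the second term under the root to the sum of the two terms. Put $e_\nu=\nu v^\nu/(1-v^\nu)$ and
$$ \gamma=\tfrac12v\partial_v\ln Z=-\tfrac7{10}-e_1+\tfrac12e_{3/5}.$$
We have
$$ v\partial_v\ln\ell=\tfrac9{10}+\zeta\gamma,\qquad v\partial_v\zeta=2\gamma\zeta(1-\zeta),\qquad v\partial_ve_\nu=e_\nu(\nu+e_\nu).$$
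With $\Delta e=e_{3/5}-e_1$, these give
\begin{align}
 \frac{v^2\partial_v^2\ell}{\ell}&=-\Big(\frac3{10}+\zeta\gamma\Big)^2+\zeta\Big(\frac75\gamma+2\gamma^2+v\partial_v\gamma\Big)\nonumber\\
 &=-\Big(\frac3{10}+\zeta\gamma\Big)^2-\zeta\,\Delta e\Big(\frac25-\Delta e\Big). \label{concave}
\end{align}
For $v=e^{-y}$, the function $e_\nu=\nu/(e^{\nu y}-1)$ decreases with $\nu$, while $e_\nu+\nu=\nu/(1-e^{-\nu y})$ increases. Thus $0<\Delta e<2/5$, and (\ref{concave}) is negative.

So $\Delta E(\kappa)$ is strictly concave, and $\Delta E(0)\ge0$. At $\kappa_{\max}$ the curve touches $\psi=0$ and splits into two branes that end. By (\ref{min1}), $\Delta E(\kappa_{\max})\ge\Delta E_*$. Concavity then gives $\Delta E(1)\ge\min(0,\Delta E_*)$ for every connected curve.

It remains to find the sign of $\Delta E_*$. Take $Y=C^{-6}$, for which $\kappa_{\max}=1$ and $\Delta E(0)=0$. For small $\kappa$ we have $x^2\simeq\frac35\kappa C^{-6}$ and $\Delta E\simeq\frac12\int d\mu\,C^4\big((\partial_\mu x)^2-3x^2\big)$. Therefore
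$$ \frac{d\Delta E}{d\kappa}\Big|_{\kappa=0}=\frac3{10}\int_{-1}^1(9t^2-3)\,dt=0 .$$
Strict concavity gives $\Delta E_*\le\Delta E(1)<0$. We conclude:

\medskip
\emph{At $q=m_q=0$, the pair of symmetry breaking branes minimizes the action among all AdS$_4\times SO(4)$ invariant embeddings that reach both boundaries. Its action is strictly below that of the symmetric embedding.}
\medskip

In AdS$_4$ these embeddings correspond to different boundary conditions for the quarks. The statement orders their free energy densities; it does not give a decay rate.

\section{Meson spectrum}

Consider the two scalar towers of \cite{GIN} on the nodeless embedding. The channel $i=9$ is the fluctuation of $\varphi$. The channel $i=8$ is the fluctuation in the $(\mu,\psi)$ plane, which we take to be $\mu=g(\psi)+f$. They do not mix, by the symmetry $\varphi\to-\varphi$.

For $i=8$, split the action into $E-\int\omega$ and $\int\omega$. The first part supplies the gradient terms, and (\ref{domega}) supplies the potential. For $i=9$ only the metric term $x^2d\varphi^2$ contributes. For angular momentum $l$ on $S^3$ and AdS$_4$ mass $m_i^2=|\lambda|M^2$, the quadratic action in both cases is
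\beq
 \frac12\int d\sigma\,P_i\Big[(\partial_\sigma f)^2+\Big(\frac{l(l+2)}{S^2}+\frac{U_i-M^2}{C^2}\Big)f^2\Big], \label{quad}
\eeq
with
$$ P_9=W\cos^2\psi,\quad U_9=0,\qquad P_8=W\cos^2\beta,\quad U_8=U .$$
Modes are regular at the tip $\sigma=0$ and normalizable with the weight $P_i/C^2$. We label them by the node number $n$.

\subsection{Lowest states}

From (\ref{quad}) and (\ref{U}), for all $n$, $l$, $m_q$ and $q$,
\beq
 m_9^2\ge l(l+2)K_{\rm ang},\qquad m_8^2\ge l(l+2)K_{\rm ang}+\tfrac43|\lambda|, \label{stable}
\eeq
where
\beq
 K_{\rm ang}=|\lambda|\,\min_\Gamma\frac{C^2}{S^2}. \label{Kang}
\eeq
For $q=0$ the constant $4/3$ is replaced by $4$. In particular, no scalar meson is tachyonic.

At large $\mu$ we have $\cos\beta=x/\eta$ with $1/4\le\eta\le1$. So $f=1$ is normalizable exactly when $m_q=0$. In that case the lowest states have
$$ m_9^2=0\quad(\hbox{all }q),\qquad m_8^2=4|\lambda|\quad(q=0).$$
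The value $m_8^2=16.0$ found in \cite{GIN} at $|\lambda|=4$ is thus exact. These two levels, $I=3$ and $I=4$, are the ones expected for the tilt and displacement operators of a conformal boundary \cite{CDJK,BGLM}.

For small $m_q$, a law $m_9^2\propto m_q$ was observed in \cite{GIN}. Holographic derivations of this law in Minkowski space go back to \cite{KMMW2}. We now derive it in AdS$_4$, with its coefficient.

Define $\Pi=We^{-\mu}\sin(\psi-\beta)$. Equation (\ref{eom}) gives
\beq
 \partial_\sigma\Pi=We^{-2\mu}w\,\big[4(1-t)+p\,(1-\cos(\psi-\beta))\big]>0,\qquad
 \partial_\sigma w=-\frac{e^{2\mu}\Pi}{W}. \label{flux}
\eeq
On $\Gamma_*$ we have $\psi-\beta\simeq2x$ at large $\mu$, so $\Pi\to c/8$. For $m_q>0$ put
$$ G(\sigma)=\int_\sigma^\infty\frac{d\sigma}{P_9}=\int_\sigma^\infty\frac{d(1/w)}{\Pi},\qquad N(\sigma)=\int_0^\sigma\frac{P_9}{C^2}\,d\sigma .$$
The Green function for $i=9$, $l=0$ is $G(\max(\sigma,\sigma'))$. The trial function that equals $G$ beyond $\sigma$ and is constant before it gives one bound on the lowest eigenvalue $M_0^2$. The trace of the Green function gives the other:
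\beq
 G(\sigma)N(\sigma)\le M_0^{-2}\le\sum_nM_n^{-2}=\int G\,dN . \label{sandwich}
\eeq

The following estimates are uniform for $m_q\le1$. Beyond $\tau_1$, $d\sigma/d\mu$ and $We^{-4\mu}$ are bounded above and below. So (\ref{flux}) gives $d\Pi/d\mu=O(w)$ and $dw/d\mu=O(e^{-2\mu}\Pi)$. Since $w$ is bounded, we obtain in turn
$$ \Pi=O(1+|\mu|),\qquad w-m_q=O(e^{-\mu}),\qquad \Pi(\mu)-\Pi(\mu_1)=O(e^{-\mu_1}+m_q\mu).$$

Let $m_q\to0$, so that the curve tends to $\Gamma_*$ on compact sets. A point with fixed $m_q/w\in(0,1)$ recedes to infinity, with $\mu=O(|\ln m_q|)$. By the last estimate, $\Pi\to c/8$ at that point. Since $\Pi$ is increasing, dominated convergence gives $m_qG(\sigma)\to8/c$ for each fixed $\sigma>0$.

Moreover $m_qG\le(1-m_q/w)/\Pi$, so $m_qG\,P_9/C^2=O(e^{-\mu})$ at large $\mu$. Near the tip this quantity is bounded. We may therefore multiply (\ref{sandwich}) by $m_q$, take $m_q\to0$ and then $\sigma\to\infty$. The two bounds coincide, and we find the GMOR relation
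\beq
 m_9^2=\frac{m_q\,c}{2r_0^2R^4N_*}\,\big(1+o(1)\big),\qquad N_*=\int_{\Gamma_*}HC^2S^3x^2\,d\sigma . \label{gmor}
\eeq

\subsection{Excited states}

Introduce the coordinate $\xi$ and its total range $L$ by
\beq
 d\xi=\frac{d\sigma}{C},\qquad L=\int_\Gamma\frac{d\sigma}C=\int_\Gamma\frac{2r_0\sqrt{d\rho^2+dw^2}}{r_0^2+r^2}. \label{L}
\eeq
The function $\sqrt{P_i/C}\,f$ obeys a Schr\"odinger equation on $(0,L)$ with energy $M^2$ and potential
$$ V_i=C^2\Big[\frac{\partial_\sigma\alpha}2+\frac{\alpha\,t\sin\beta}2+\frac{\alpha^2}4+\frac{Dn_i}{n_i}+\frac{l(l+2)}{S^2}\Big]+U_i .$$
Here $n_9=\cos\psi$, $n_8=\cos\beta$, $D=W^{-1}\partial_\sigma W\partial_\sigma$, and
$$ \alpha=\partial_\sigma\ln(W/C)=(3t-p)\sin\beta+3\cot\psi\cos\beta .$$
Using (\ref{eom}) and its derivative,
\begin{align}
 \frac{Dn_9}{n_9}&=-3-\cos^2\beta+pS\sin\beta,\nonumber\\
 \frac{Dn_8}{n_8}&=-(\partial_\sigma\beta)^2-\Big(\frac U{C^2}+\frac3{S^2}\Big)\sin^2\beta+pS\sin\beta . \label{Dn}
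\end{align}

At large $\mu$, the quantities $x$, $\cos\beta$ and $\partial_\sigma\beta$ are $O(1/C)$. Hence $\alpha-3$, $\partial_\sigma\alpha$ and $Dn_i/n_i+3$ are $O(C^{-2})$, and $L-\xi=C^{-1}+O(C^{-3})$. At the tip, $P_i/C$ is $\xi^3$ times a smooth, positive, even function. The two ends therefore have the same singularity, and
$$ V_i=\frac{\pi^2}{L^2}\,\frac{l(l+2)+3/4}{\sin^2(\pi\xi/L)}+\delta V_i,\qquad |\delta V_i|\le{\rm const}\cdot(l+1)^2 .$$

The first term is a P\"oschl--Teller potential, with eigenvalues $(\pi/L)^2(n+l+3/2)^2$. By the min-max principle, $\delta V_i$ moves each eigenvalue by at most $\sup|\delta V_i|$. Thus, for both channels and all $n$ and $l$,
\beq
 \big|\,m_i^2-K_{\rm rad}\,(n+l)(n+l+3)\,\big|\le B\,|\lambda|\,(l+1)^2,\qquad K_{\rm rad}=\frac{\pi^2|\lambda|}{L^2}, \label{radial}
\eeq
where $B$ depends only on $m_q/r_0$ and $q$. At fixed $l$ this is (\ref{ais}) with $I=n+l+3$, up to an error that stays bounded as $n\to\infty$. The mass scale is fixed by the length of the brane profile in the metric (\ref{L}).

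For fixed $n$ and large $l$, take $n+1$ trial functions with disjoint supports of width $l^{-1/2}$, placed around a minimum of $C/S$. They give an upper bound that matches (\ref{stable}) up to $O(l)$. Hence
\beq
 m_i^2=K_{\rm ang}\,l(l+3)+O(l). \label{angular}
\eeq

Both scales are the same for $i=8$ and $i=9$. The channel dependence of the fits in \cite{GIN} must therefore disappear at high levels. For $q=0$ one can say more, since (\ref{Dn}) reduces to
$$ V_8-V_9=\cos^2\beta\,\big[8-12C^2(t-k)^2\big]<8 .$$
So $m_8^2<m_9^2+8|\lambda|$ at every level and for every quark mass.

\subsection{Bounds on the mass scale}

In this subsection $q=0$. The solution $g\equiv0$ is of type (a), so $\mu_*>0$, and (\ref{comp}) gives $t,k>0$. From (\ref{keq}),
$$ \frac{d(t-k)}{d\tau}=-\frac{4\eta^2}{S^2}(t-k)+k\Big(\frac1{C^2}+1-k^2\Big).$$
The source term is positive and $t-k$ vanishes at the tip, so $k<t$ along the brane.

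\paragraph{Ordering.} Put $b=S/C$, so that $\partial_\xi b=x\cos\beta-tS\sin\beta$. Using $x\sin\beta=kS\cos\beta$ and (\ref{eom}), we find
\begin{align*}
 \Theta&\equiv\frac{1-(\partial_\xi b)^2}{b^2}=1+C^2\cos^2\beta\,(t+k)^2,\\
 {\cal K}&\equiv-\frac{\partial_\xi^2b}b=1+C^2\cos^2\beta\,(t+k)(5t-3k).
\end{align*}
Since $k<t$, we have ${\cal K}>\Theta>0$. So $b$ is concave, vanishes at both ends, and has a single maximum $b_m$.

Now $\partial_\xi\Theta=2({\cal K}-\Theta)\,\partial_\xi b/b$. Hence $\Theta$ is largest at the maximum of $b$, where it equals $b_m^{-2}$. Everywhere else $(\partial_\xi b)^2>1-b^2/b_m^2$. Integrating over both halves gives $L<\pi b_m$, that is, $K_{\rm ang}<K_{\rm rad}$.

\paragraph{Lower bound.} Because $w>m_q$,
$$ \frac CS=\frac{1+\rho^2+w^2}{2\rho}>\sqrt{1+m_q^2}.$$

\paragraph{Upper bound.} Because $w\le e^{\mu_0}$, (\ref{L}) gives
\beq
 \frac{\pi^2}{L^2}<1+e^{2\mu_0}<3+4\sinh^2\mu_0 . \label{Lbound}
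\eeq
We need $\mu_0$ in terms of $m_q$. Any curve with $k>0$, written as $x(\mu)$, has $\partial_\mu x=-x/k$ and satisfies the identity
\beq
 \partial_\mu^2x+4t\,\partial_\mu x+3x=\frac x{k\sin^2\beta}\big[\beta'-4t+3k+4(t-k)\cos^2\beta\big]. \label{lin}
\eeq
The left side vanishes for
$$ \tilde x=\frac{a_1(C\sinh\mu+\mu)+a_2}{C^3},$$
and this function obeys
$$ \partial_\mu(\tilde x\sinh\mu)=\frac{3a_1t-(a_1\mu+a_2)(3t^2-1)}{C^2}.$$

Suppose $\sinh\mu_0>1$. Take $\mu_1<\mu_0$ with $s_1=\sinh\mu_1>1$. Impose $\tilde x=1$ and $\partial_\mu(\tilde x\sinh\mu)=0$ at $\mu_1$. This gives $a_1=s_1-1/(2s_1)$, and $\beta\simeq\psi\tanh\mu_1$ at the tip.

Since $3t/(3t^2-1)$ is decreasing, $\tilde x\sinh\mu$ decreases for $\mu>\mu_1$. So this curve has $0<k\le t$, and (\ref{lin}) shows that it obeys $\beta'\le4t-3k$. The comparison (\ref{comp}) then gives $m_q\ge\lim e^\mu\tilde x=2a_1$. Letting $\mu_1\to\mu_0$, we obtain
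$$ \sinh^2\mu_0\le1+m_q^2/4 .$$
This also holds trivially when $\sinh\mu_0\le1$.

Inserting it in (\ref{Lbound}) and restoring units, we find for every $m_q\ge0$ at $q=0$
\beq
 \frac{4m_q^2}{R^4}+|\lambda|\;<\;K_{\rm ang}\;<\;K_{\rm rad}\;<\;\frac{4m_q^2}{R^4}+7|\lambda| . \label{window}
\eeq
The excited mesons thus always have a larger scale than $|\lambda|$, and the radial and angular towers always split. The finite-level fits of \cite{GIN} for $m_9^2$ near the chiral limit, $2.06|\lambda|$ for angular and $2.40|\lambda|$ for radial excitations, show the same ordering.

\subsection{Heavy quarks}

Finally we compute every level for large $m_q$, at fixed $q$. Measure $\rho$ and $w$ in units of $m_q$, and put $\epsilon=r_0^2/m_q^2$ and $u=1/(1+\rho^2)$. In (\ref{cart}), $A^4e^\Phi=1+4\epsilon/r^2+O(\epsilon^2/r^4)$, and $q$ first enters at order $\epsilon^2$.

The integrated embedding equation can be iterated uniformly in $\rho$, because $\int_0^\infty d\rho\,\rho^{-3}\int_0^\rho d\rho\,\rho^3u^2$ is finite. Writing $w=1+\epsilon h+O(\epsilon^2)$, we have $\partial_\rho(\rho^3\partial_\rho h)=-8\rho^3u^2$. The regular solution that vanishes at infinity is
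$$ h=\frac{2\ln(1+\rho^2)}{\rho^2}=-\frac{2u\ln u}{1-u}.$$

Now use the Cartesian fluctuations $\phi$ at fixed $\rho$, with $|\nabla\phi|^2=(\partial_\rho\phi)^2+l(l+2)\phi^2/\rho^2$. The values of $m_i^2R^4/m_q^2$ are the stationary values of
\beq
 \frac{\int d\rho\,\rho^3\big[(1+4\epsilon u)|\nabla\phi|^2+\epsilon\,(32\,\delta_{i8}u^3-8u^2)\phi^2\big]}
 {\int d\rho\,\rho^3u^2\,(1+2\epsilon u-4\epsilon hu)\,\phi^2}. \label{ray}
\eeq
The omitted terms are $O(\epsilon^2)$ relative to the unperturbed quadratic forms. The levels at fixed $l$ are simple, so ordinary perturbation theory applies.

At $\epsilon=0$ the eigenvalues are $4j(j+1)$ with $j=n+l+1$ \cite{KMMW}, and
$$ \phi=u\,[u(1-u)]^{l/2}P_n^{(l+1,l+1)}(2u-1).$$
Averages $\langle\cdot\rangle$ are then taken with the normalized weight $[u(1-u)]^{l+1}\big(P_n^{(l+1,l+1)}\big)^2du$, for which $\langle u\rangle=1/2$. Integrating by parts and using $\nabla^2u=-8u^3$ in $\mathbb R^4$, the first-order shift of (\ref{ray}) is $\epsilon$ times
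$$ 4j(j+1)\langle2u+4hu\rangle-8+(32\,\delta_{i8}-16)\langle u\rangle=4j(j+1)(1+8J_{nl})-16\,\delta_{i9},$$
where
$$ J_{nl}=-\Big\langle\frac{u^2\ln u}{1-u}\Big\rangle=\Big\langle(1+u)\ln u-\frac{\ln u}{1-u}\Big\rangle .$$

To evaluate $J_{nl}$, generalize the weight to $u^z(1-u)^a$. Its monic orthogonal polynomials ${\cal P}_n=u^n+c_nu^{n-1}+\cdots$, with squared norms ${\cal N}_n$, satisfy the standard Jacobi formulas \cite{Sz}
\begin{gather*}
 {\cal N}_n=\frac{n!\,\Gamma(n+a+1)\Gamma(n+z+1)\Gamma(n+a+z+1)}{\Gamma(2n+a+z+1)\Gamma(2n+a+z+2)},\\
 c_n=-\frac{n(n+z)}{2n+a+z},\qquad {\cal P}_n(1)=\frac{(a+1)_n}{(n+a+z+1)_n},\\
 \langle u\rangle=c_n-c_{n+1},\qquad X\equiv\Big\langle\frac1{1-u}\Big\rangle=\frac{2n+a+z+1}a .
\end{gather*}
Differentiate the three integrals ${\cal N}_n$, $\langle u\rangle{\cal N}_n$ and $X{\cal N}_n$ with respect to $z$. The polynomial $\partial_z{\cal P}_n$ has degree $n-1$, so orthogonality gives
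\begin{gather*}
 \langle\ln u\rangle=\partial_z\ln{\cal N}_n,\qquad
 \langle u\ln u\rangle=\langle u\rangle\langle\ln u\rangle-\partial_z(c_n+c_{n+1}),\\
 \Big\langle\frac{\ln u}{1-u}\Big\rangle=X\,\partial_z\ln\frac{X{\cal N}_n}{{\cal P}_n(1)^2}.
\end{gather*}
Setting $z=a=l+1$ and writing ${\cal H}_j=\sum_{s=1}^j1/s$, we obtain
\begin{align}
 J_{nl}={}&\frac{2j+1}{l+1}\big({\cal H}_{j+l+1}-{\cal H}_j\big)
 -\frac32\big({\cal H}_{2j}+{\cal H}_{2j+1}-{\cal H}_j-{\cal H}_{j+l+1}\big)\nonumber\\
 &+\frac n{4j}+\frac{n+1}{4(j+1)} . \label{J}
\end{align}
The mass formula, at fixed $n$, $l$ and $q$, is therefore
\beq
 m_i^2=\frac{4m_q^2}{R^4}\,j(j+1)+|\lambda|\Big[j(j+1)(1+8J_{nl})-4\,\delta_{i9}\Big]+O\Big(\frac{\lambda^2R^4}{m_q^2}\Big). \label{heavy}
\eeq

The curvature lifts the degeneracy in $n+l$. It also splits the two channels by $m_8^2-m_9^2=4|\lambda|$ at this order, independently of $n$ and $l$. For the ground states $J_{00}=3/8$, so
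$$ m_9^2\simeq\frac{8m_q^2}{R^4}+4|\lambda|,\qquad m_8^2\simeq\frac{8m_q^2}{R^4}+8|\lambda| .$$

For $m_q=5$ and $r_0=R=1$, the fit of \cite{GIN} gave $K=22.7|\lambda|$ in both channels. That number belongs to a single finite level and is not $K_{\rm rad}$. If the level is taken to be $n=5$ with $I=n+4$, then (\ref{heavy}) gives $m_i^2/I(I-3)\simeq22.8|\lambda|$ in both channels, with no free parameter.

\section{Summary}

We have established the chiral symmetry breaking of flavor quarks in AdS$_4$ analytically. For all $m_q\ge0$ and $q\ge0$ the nodeless embedding exists, is unique, and has no tachyonic scalar meson. At $m_q=0$ it has $c>0$ and minimizes the action among branes that end. At $q=0$ a pair of such branes also lies below every connected massless embedding.

The lightest meson obeys the GMOR relation (\ref{gmor}). The excited mesons follow (\ref{ais}) asymptotically, with the scale $\pi^2|\lambda|/L^2$ for radial excitations and $|\lambda|\min(C/S)^2$ for angular ones. At $q=0$ these scales are ordered and bounded as in (\ref{window}). For heavy quarks, (\ref{J}) and (\ref{heavy}) give every level through first order in the curvature.

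All results refer to the probe action (\ref{cart}) without worldvolume flux. The comparison with connected branes and the bounds (\ref{window}) are proved only for $q=0$. We have not treated the modes of the worldvolume gauge field, and we have not revisited the Wilson loop or the baryon of \cite{GIN}.

\end{document}
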